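# Algebraic Loop Solitons with Genus $g$: Closed Solutions over Number Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsutani expressed loop solitons, plane curves whose curvature obeys the modified Korteweg–de Vries (MKdV) equation, by hyperelliptic functions of genus $g$, subject to a reality condition and a transcendental closing condition. We allow an arbitrary base point and study the closing condition over the algebraic numbers. A closed loop soliton has algebraic branch points, up to scale, if and only if it lies on an algebraic curve, and if and only if it is an elliptic function of its arclength. Such curves exist in every genus, and their spectral curves are dense in an explicit real hypersurface of moduli. Every smooth plane arc is a $C^\infty$ limit of arcs of them.

**MSC:** 35Q53, 53A04, 14H70, 11J89

## §1. Introduction

We study closed plane curves $Z(s)$, parametrized by arclength, whose curvature $k$ obeys

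$$\partial_t k+\tfrac32k^2k'+k'''=0,\qquad {}'=\partial_s. \tag{1-1}$$

This motion of curves appears in [GP]. In [Ma1] such curves are regarded as excited states of Euler's elastica.

Theorem 3-2 of [Ma1] starts from a curve $y^2=f(x)$ of genus $g$ and a branch point $b_r$. It takes the tangent of $Z$ to be $F(b_r)$, the square of an al function, and writes $Z$ in hyperelliptic $\zeta$ functions. It assumes that $|F(b_r)|$ is constant, and $Z$ closes only if certain equations among periods hold. Those equations are left unsolved there.

Grinevich and Schmidt [GS] described the closing conditions spectrally. Calini and Ivey [CI] obtained closed finite-gap space curves by deforming multiply covered circles. Klein and Kilian [KK] proved that closed finite-gap plane curves are $W^{2,2}$-dense among closed curves. Closed curves for a gauged equation are computed numerically in [Ma2]. In these works the spectral curve is known only as a solution of transcendental equations.

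The problem of finding algebraic curves whose arclength is an elliptic integral of the first kind goes back to Serret and Kiepert. Kiepert's trefoil [LS] is such a curve, and it is a travelling wave of (1-1) [Si]. Its spectral genus is one. I know of no earlier example of spectral genus $g\ge2$.

Our main result is Theorem 3-2. It gives, in every genus, closed solutions whose spectral curve is defined over a number field and whose shape is an algebraic curve at all times. It also shows that there are no other closed solutions with a nonsingular spectral curve over a number field.

Several ideas are borrowed. Elliptic solitons are described by elliptic curves in Jacobians in [TV]. Period maps are used to prove density in [CPP], [Ab] and [CS], and real-normalized differentials are used as in [GK]. Braden [Br] applied Wüstholz's theorem to spectral curves. The steps specific to this paper are the rigidity in Proposition 2-5, the hypersurface of Proposition 2-8, and the degeneration in Proposition 3-6. Open points are discussed in §4.

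## §2. Differentials of a Hyperelliptic Curve

**Convention 2-1.** Let $g\ge1$, and let $f$ be a monic complex polynomial of degree $2g+1$ with simple roots. Let $X$ be the curve $y^2=f(x)$. Near $\infty$ we fix $\sqrt x$ by $y\sim x^g\sqrt x$. The points over $x=0$ are $o_\pm$. For a polynomial $P$ of degree at most $g$, put

$$\Omega_P=\frac{P\,dx}{2y}.$$

There are two cases, and a family of curves is always assumed to stay in one of them.

- If $f(0)\neq0$, the *periods* of $\Omega_P$ are its integrals over closed cycles and over paths from $o_-$ to $o_+$.
- If $f(0)=0$, the periods are the integrals over closed cycles, and we admit only polynomials with $P(0)=0$.

If $w$ is the coefficient of $x^g$ in $P$, then $\Omega_P-w\,d\sqrt x$ is holomorphic at $\infty$. For $P\ne0$ the closed periods do not all vanish, since otherwise a primitive would be a nonconstant function with at most one simple pole.

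**Definition 2-2.**

1. $\Gamma(f)$ is the group of coefficients $w$ of $x^g$ in those $P$ for which all periods of $\Omega_P$ lie in $2\pi i\mathbb Z$.
2. $X^\sharp$ is the singular curve $Y^2=x^2f(x)$, completed by the smooth point $\infty$. Its generalized Jacobian [Se] is $J^\sharp=\mathrm{Pic}^0(X^\sharp)$.
3. $U\in\mathrm{Lie}\,J^\sharp=H^1(X^\sharp,\mathcal O)$ is the class of the principal part of $y/x^g\sim\sqrt x$ at $\infty$.

Both $J^\sharp$ and $U$ are defined over the field of coefficients of $f$. The image of $U$ in $H^1(X,\mathcal O)$ is nonzero. Replacing $f$ by the monic multiple of $f(\lambda^2x)$ multiplies $\Gamma$ by $\lambda$; we call this *scaling*.

**Lemma 2-3.** *The following are equivalent.*

1. *$w\in\Gamma(f)$.*
2. *There is a zero-free holomorphic function $\mu=\alpha(x)+\beta(x)y$ on $X\setminus\{\infty\}$ with $\mu e^{-w\sqrt x}\to1$ at $\infty$ and $\beta(0)=0$.*
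3. *$\exp(wU)$ is the identity of $J^\sharp$.*

*Hence $\Gamma(f)$ is discrete. It is a lattice if and only if $\mathbb CU$ is the Lie algebra of an elliptic curve in $J^\sharp$.*

*Proof.* Given $\mu$, Liouville's theorem gives $\mu(x,y)\mu(x,-y)=1$. So $d\log\mu=\Omega_P$ for a polynomial $P$ with leading term $wx^g$. Conversely, $\Omega_P$ with closed periods in $2\pi i\mathbb Z$ gives $\mu=\exp\int\Omega_P$. The condition $\beta(0)=0$ means $\mu(o_+)=\mu(o_-)$ if $f(0)\ne0$, and $P(0)=0$ if $f(0)=0$. Thus (1) and (2) are equivalent.

The line bundle $\exp(wU)$ on $X^\sharp$ has transition function $e^{w\sqrt x}$ on a punctured disc about $\infty$. A trivialization of it is precisely a function $\mu$ as in (2).

If $\Gamma$ is a lattice, the image of $\mathbb C/\Gamma$ in $J^\sharp$ is compact, hence algebraic by Chow's theorem. The converse is clear. ∎

A dot denotes the derivative in a deformation parameter $\tau$ at fixed $x$.

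**Lemma 2-4.** *Suppose that all periods of $\Omega_P$ are stationary under a variation $(\dot f,\dot P)$. Then $\dot\Omega_P=d(c/y)$ for a polynomial $c$ of degree at most $g+1$, and of degree at most $g$ if $P$ stays monic. Moreover $c/f$ vanishes at $x=0$, and*

$$2c(e)f_x(e)=P(e)\dot f(e)\quad\text{whenever } f(e)=0. \tag{2-1}$$

*Proof.* The differential $\dot\Omega_P$ is odd under $y\mapsto-y$ and has no residues or closed periods. Its poles are at most double and lie at the branch points. If $P$ stays monic, it is holomorphic at $\infty$. So its odd primitive is $c/y$ with the stated degree. Explicitly,

$$2\dot Pf-P\dot f=4c_xf-2cf_x, \tag{2-2}$$

which gives (2-1).

If $f(0)\ne0$, the period from $o_-$ to $o_+$ has derivative $2c(0)/y(o_+)$, so $c(0)=0$. If $f(0)=0$, the left side of (2-2) is divisible by $x^2$, and hence so is $c$. ∎

**Proposition 2-5.** *Let $f,P,Q$ depend holomorphically on $\tau$ in a disc. Suppose that $P$ is monic of degree $g$, that $P$ and $Q$ are linearly independent, and that all periods of $\Omega_P$ and $\Omega_Q$ are constant. Then $f$ is constant.*

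*Proof.* Write $\dot\Omega_P=d(c/y)$ and $\dot\Omega_Q=d(\tilde c/y)$. By (2-1), the polynomial $\tilde cP-cQ$ vanishes at every root of $f$. Its degree is at most $2g+1$, so it equals $\kappa f$ with $\kappa$ independent of $x$. Dividing by $f$ and putting $x=0$ gives $\kappa=0$.

Near a point with $Pf\ne0$, choose primitives $p(x,\tau)$ and $q(x,\tau)$ of $\Omega_P$ and $\Omega_Q$ with $\dot p=c/y$ and $\dot q=\tilde c/y$. The identity $\tilde cP=cQ$ says that $dp\wedge dq=0$. So $q$ is a function of $p$ alone. For small $\tau$, matching the values of $p$ therefore gives a local biholomorphism $\iota_\tau$ from $X_0$ to $X_\tau$ which preserves both differentials.

The functions $u=Q/P$ and $u_1=du/\Omega_P$ generate the function field of $X_\tau$. Indeed, the subfield they generate defines a covering along which $\Omega_P=du/u_1$ is a pull-back. Since $\infty$ is the only pole of $\Omega_P$, the covering is totally ramified there. If its degree is $d$, a pole of order $n$ pulls back to one of order $d(n-1)+1$. This equals $2$ only if $d=1$.

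As $\iota_\tau$ preserves $u$ and $u_1$, it extends to an isomorphism $X_0\to X_\tau$ preserving $\Omega_P$. It fixes $\infty$, so it acts on $x$ by an affine map. Because $\Omega_P\sim d\sqrt x$, this map is a translation. Thus

$$f_\tau(x)=f_0(x+b(\tau)),\qquad P_\tau(x)=P_0(x+b(\tau)),$$

with $b$ holomorphic and $b(0)=0$.

If $f(0)=0$, then $b(\tau)$ is a root of $f_0$. If $f(0)\ne0$, constancy of the period from $o_-$ to $o_+$ says that a local primitive of $\Omega_{P_0}$ is constant along $b(\tau)$. In both cases $b\equiv0$. ∎

We use the analytic subgroup theorem [Wü, HW] in the following form. *Let $J$ be a commutative algebraic group over $\overline{\mathbb Q}$, and let $\mathfrak b\subset\mathrm{Lie}\,J$ be a subspace defined over $\overline{\mathbb Q}$. If $u\in\mathfrak b_{\mathbb C}$ and $\exp u\in J(\overline{\mathbb Q})$, then some connected algebraic subgroup $E$ satisfies $u\in\mathrm{Lie}\,E_{\mathbb C}\subset\mathfrak b_{\mathbb C}$.*

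**Proposition 2-6.** *Suppose $\Gamma(f)\neq0$. Then $\Gamma(f)$ is a lattice if and only if all ratios of nonzero roots of $f$ are algebraic.*

*Proof.* If the ratios are algebraic, scale so that $f\in\overline{\mathbb Q}[x]$. Apply the theorem to $J^\sharp$, $\mathfrak b=\overline{\mathbb Q}U$ and $u=wU$, where $0\ne w\in\Gamma$. It gives a one-dimensional subgroup $E$ with Lie algebra $\mathbb CU$. This subgroup maps nontrivially to the Jacobian of $X$, so it is an elliptic curve. By Lemma 2-3, $\Gamma$ is a lattice.

Conversely, let $\Sigma$ be the set of all $f$ for which $\Gamma(f)$ is a lattice. We claim that $\Sigma$ is countable up to scaling. Scale so that $1\in\Gamma$, and choose $w\in\Gamma\setminus\mathbb R$. The corresponding polynomials $P$ and $Q$ are independent, because both have imaginary periods, not all zero.

Cover each case of Convention 2-1 by countably many charts with chosen cycles. For each chart and each list of periods in $2\pi i\mathbb Z$, the triples $(f,P,Q)$ form an analytic set. This set is a countable union of connected complex manifolds, and $f$ is constant on each of them by Proposition 2-5. The claim follows.

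The last statement of Lemma 2-3 shows that $\Sigma$ is invariant under all field automorphisms of $\mathbb C$. So the ratios of nonzero roots of members of $\Sigma$ form a countable invariant set. A transcendental number has an uncountable orbit, so these ratios are algebraic. ∎

**Definition 2-7.** Let $\mathcal F_g$ be the set of real $f$ as in Convention 2-1 with no root in $(-\infty,0]$. Put $o_+=(0,i\sqrt{-f(0)})$. Complex conjugation exchanges $o_\pm$ and gives a splitting

$$H_1(X,\{o_\pm\};\mathbb Q)=H^+\oplus H^-\oplus\mathbb Q\delta.$$

Here $H^+$ and $H^-$ are the invariant and anti-invariant closed cycles, and $\delta$ is anti-invariant with boundary $o_+-o_-$. For real $P$, the periods of $\Omega_P$ are real on $H^+$ and imaginary on $H^-\oplus\mathbb Q\delta$.

The closed periods of a nonzero holomorphic differential cannot all be real, or all imaginary. Hence $\dim H^\pm=g$, and there are unique monic polynomials $P_f$ and $Q_f$ of degree $g$ whose periods vanish on $H^+$ and on $H^-$ respectively. They are real, and they extend holomorphically to nearby complex $f$. Also, $Q_f$ is the only monic polynomial of degree $g$ with real closed periods. We define

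$$h(f)=-i\int_\delta\Omega_{Q_f}=2\,\mathrm{Im}\int_{e}^{o_+}\Omega_{Q_f}, \tag{2-3}$$

where $e$ is any finite branch point. For $g=0$ the same formula gives $h=2\sqrt{-f(0)}$.

**Proposition 2-8.** *The function $h:\mathcal F_g\to\mathbb R$ is a submersion. The $f\in\mathcal F_g$ for which $\Gamma(f)$ is a lattice form a dense subset of $\{h=0\}$.*

*Proof.* For real $f$ the group $\Gamma$ is invariant under conjugation. If it is a lattice, it contains some $iw$ with $w$ real and nonzero. The corresponding polynomial, divided by $iw$, is monic and has only real periods. It is therefore $Q_f$, and $h(f)=0$.

Let $\pi(f)\in\mathbb R^{g+1}$ consist of the periods of $\Omega_{Q_f}$ on a basis of $H^+$, followed by $h(f)$. Let $\dot f$ lie in the kernel of $d\pi$. Lemma 2-4 gives a polynomial $c$ with $\deg c\le g$ and $c(0)=0$.

Suppose $Q_f$ and $f$ have $n\le g$ common roots. By (2-1), $c$ vanishes at them, so $c$ lies in a space of dimension $g-n$. Again by (2-1), $\dot f$ is determined by $c$ and by its own values at those $n$ roots. The kernel thus has dimension at most $g$. Since $\dim\mathcal F_g=2g+1$, the map $\pi$ is a submersion.

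Now let $h(f_0)=0$. Arbitrarily near $f_0$ there is $f_1$ with $\pi(f_1)\in\mathbb Q^g\times\{0\}$. The complexified fibre $\mathcal L$ of $\pi$ through $f_1$ is locally a complex manifold of dimension $g$, and the real fibre is a real form of it. The periods of $\Omega_{P_f}$ on a basis of $H^-\oplus\mathbb Q\delta$ define a holomorphic map $\varpi:\mathcal L\to\mathbb{CP}^g$.

Suppose the Jacobian determinant of $\varpi$ vanished identically. By the constant rank theorem, some fibre would contain a disc. Along it, $Q_f$ and a holomorphic multiple of $P_f$ would have constant periods. They are independent, since $P_f=Q_f$ would make all closed periods vanish. This contradicts Proposition 2-5.

So the determinant is nonzero at real points arbitrarily near $f_1$. At such points $\varpi$ is a local diffeomorphism from the real fibre to $\mathbb{RP}^g$, and it takes a rational value at some nearby $f$. Suitable real multiples of $P_f$ and $iQ_f$ then have all periods in $2\pi i\mathbb Z$. Hence $\Gamma(f)$ is a lattice. ∎

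## §3. Loop Solitons

Let $Z'=e^{i\phi}$ and $k=\phi'$. For polynomials $F,G,A$ in $x$ depending on $s$, consider

$$F'=i(kF-2A),\qquad G'=-i(kG-2A),\qquad A'=ix(F-G). \tag{3-1}$$

This is the Lax equation $\xi'=[B,\xi]$ for

$$B=\begin{pmatrix}ik/2&1\\x&-ik/2\end{pmatrix},\qquad \xi=\begin{pmatrix}iA&F\\xG&-iA\end{pmatrix}.$$

Hence $f=xFG-A^2$ is independent of $s$.

In a nonzero solution of degree $n$, the leading coefficients satisfy $F_n=G_n=\text{const}\ne0$ and $A_n=kF_n/2$. Cancelling leading terms successively shows that any two solutions are proportional over $\mathbb C(x)$. So for given $k$ there is at most one solution with $F$ monic and $f$ free of multiple roots.

**Definition 3-1.** For $g\ge0$, let $\mathcal K_g$ be the real affine space of those $\xi$ with $F$ monic of degree $g$, $G=\bar F$, and $A$ real of degree at most $g$. Here the bar conjugates coefficients.

With $k=2A_g$, (3-1) is an ordinary differential equation on $\mathcal K_g$. Its solutions are bounded, because $-f=|x||F|^2+A^2$ for $x<0$. If $f$ has simple roots, we call $Z$ a *loop soliton of genus $g$* with *spectral polynomial* $f$.

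The flow (1-1) lifts to a Lax flow on $\mathcal K_g$ which preserves $f$ (see [GH]). We therefore speak of a single curve rather than its motion.

**Theorem 3-2.**

1. *Let $Z$ be a closed loop soliton of genus $g\ge1$ with spectral polynomial $f$. The following are equivalent.*
   - *(a) The ratios of the nonzero roots of $f$ are algebraic numbers.*
   - *(b) $Z$ is an elliptic function of the arclength.*
   - *(c) $Z$ lies on a real algebraic curve.*

   *We then call $Z$ an* algebraic loop soliton. *Every loop soliton with the same $f$ is then closed and algebraic, so $Z$ remains algebraic under (1-1).*

2. *For every $g\ge1$, the set $\{h=0\}$ is a nonempty smooth hypersurface in $\mathcal F_g$. The spectral polynomials in $\mathcal F_g$ of algebraic loop solitons form a dense subset of it. In particular, every genus contains infinitely many pairwise non-similar algebraic loop solitons.*

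3. *Every smooth unit-speed arc $[0,\ell]\to\mathbb C$ is a $C^\infty$ limit of arcs of algebraic loop solitons. For an arc of a loop soliton of genus $g$, these can be chosen of genus $g+1$.*

**Remark 3-3.**

1. The roots $x_j$ of $F$, with $y_j=iA(x_j)$, satisfy $x_j'=2y_j/F_x(x_j)$. This is the flow $\partial_{u_g}$ of [Ma1]. The case $f(0)=0$ is Theorem 3-2 of [Ma1], with $b_r$ moved to $0$; see Proposition 3-4 (1).
2. Part (1) covers both $f(0)=0$ and $f(0)\ne0$. The curves constructed in parts (2) and (3) have $f(0)\ne0$.
3. A real dilation makes the lowest nonzero coefficient of $f$ equal to $\pm1$. Condition (a) then says that $f$ is defined over a number field.

The theorem follows from §2 and the next three propositions. Below, $F(0)$ and $A(0)$ denote values at $x=0$.

**Proposition 3-4.**

1. *The number $a=A(0)$ is constant, and $f(0)=-a^2$. For a loop soliton, up to a Euclidean motion,*

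$$Z=\frac{\bar F(0)\,e^{i\phi}}{2ia}\quad(a\ne0),\qquad Z'=\frac{F(0)}{\sqrt{f_x(0)}}\quad(a=0). \tag{3-2}$$

2. *A real monic polynomial of degree $2g+1$ with simple roots is a spectral polynomial if and only if it has no negative root.*
3. *The map $\xi\mapsto f$ on $\mathcal K_g$ is a submersion wherever $f\in\mathcal F_g$.*

*Proof.* (1) By (3-1), $a'=0$ and $(\bar F(0)e^{i\phi})'=2ia\,e^{i\phi}$. If $a=0$, then also $|F(0)|^2=f_x(0)\neq0$.

(2) At a negative root of $f$, both $F$ and $A$ vanish, so the root is multiple. Conversely, let $e_j$ be the roots and take principal square roots. The real polynomial $\prod_j(z+\sqrt{e_j})$ can be written as $zF(z^2)+A(z^2)$, and then $xF^2-A^2=f$.

(3) The complexified differential is

$$(\dot F,\dot G,\dot A)\mapsto xG\dot F+xF\dot G-2A\dot A,$$

with $\deg\dot F,\deg\dot G<g$ and $\deg\dot A\le g$. The polynomials $xF,xG,A$ have no common root. So any $R$ of degree at most $2g$ is congruent to $xG\dot F-2A\dot A$ modulo $xF$. Reducing $\dot F$ modulo $F$ and $\dot A$ modulo $xF$ gives the required degrees. The difference is then $xF\dot G$ with $\deg\dot G<g$. ∎

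Put $v=ik'/2-k^2/4$. Eliminating $A$ and $G$ from (3-1) gives

$$f=(x+v)F^2-\tfrac12FF''+\tfrac14F'^2. \tag{3-3}$$

Comparing coefficients shows that the coefficients of $F$ are differential polynomials in $v$.

**Proposition 3-5.** *A loop soliton $Z$ of genus $g\ge1$ extends meromorphically to $s\in\mathbb C$, and its group of periods is $\Gamma(f)$.*

*Proof.* We have $F(0)\not\equiv0$, since otherwise $x^2$ would divide $f$. Choose the origin of $s$ so that $F(0)\ne0$ there, and normalize $Z=\phi=0$ at $s=0$. By (3-3),

$$\psi(s,p)=\exp\int_0^s\frac{F'/2+y}{F}\,ds,\qquad p=(x,y),$$

is the Baker–Akhiezer solution of $\psi''=(x+v)\psi$.

We use the following consequences of the Its–Matveev formula [BBEIM; GH, Ch. 1]. Both $v$ and $\psi$ are meromorphic in $s\in\mathbb C$, and the poles of $v$ are double. For $s$ outside a discrete set, $\psi(s,\cdot)$ is the only meromorphic function on $X\setminus\{\infty\}$ whose poles are bounded by a certain fixed divisor and which satisfies $\psi e^{-s\sqrt x}\to1$ at $\infty$.

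It follows that $F$ is meromorphic, and so is $k$, because

$$ikF(0)=F'(0)+2ia. \tag{3-4}$$

For generic $x$, all solutions of $\psi''=(x+v)\psi$ are single-valued. By continuity of the local monodromy this holds for every $x$. The singular points are regular, so the solutions are meromorphic.

Hence the solution of $\Phi'=B\Phi$ with $\Phi|_{s=0}=1$ is meromorphic in $s$ and entire in $x$. At $x=0$ it is

$$\Phi=\begin{pmatrix}e^{i\phi/2}&e^{i\phi/2}Z^*\\0&e^{-i\phi/2}\end{pmatrix},\qquad Z^*(s)=\overline{Z(\bar s)}. \tag{3-5}$$

So $Z^*$ and $Z$ are meromorphic.

Let $w$ be a period of $k$, and hence of $\xi$. Then $\Phi(s+w)=\Phi(s)M$, where $\det M=1$ and $M$ commutes with $\xi|_{s=0}$. The latter matrix vanishes for no $x$, because $f$ has simple roots. Therefore $M=\alpha+\beta\,\xi|_{s=0}$ with $\alpha,\beta$ entire. Its eigenvalue

$$\mu=\alpha+\beta y=\psi(s+w,\cdot)/\psi(s,\cdot)$$

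is holomorphic and zero-free, and $\mu e^{-w\sqrt x}\to1$.

Conversely, given such a function $\mu$, uniqueness yields $\psi(s+w,\cdot)=\mu\,\psi(s,\cdot)$. Then $w$ is a period of $F$, and of $k$ by (3-4).

By (3-5), $Z^*$ has period $w$ exactly when $k$ does and $M=\pm1$ at $x=0$. The last condition means $\beta(0)=0$. Lemma 2-3 and $\overline\Gamma=\Gamma$ finish the proof. ∎

Multiplying $\xi$ by $x$ does not change the curve $Z$. We now perturb the resulting double root of the spectral polynomial.

**Proposition 3-6.** *Let $g\ge0$ and $\xi^\circ\in\mathcal K_g$. Then $x\xi^\circ$ is a limit of elements of $\mathcal K_{g+1}$ with $f\in\mathcal F_{g+1}$ and $h(f)=0$.*

*Proof.* The condition $f^\circ\in\mathcal F_g$ defines a nonempty Zariski open subset of $\mathcal K_g$. By Propositions 2-8 and 3-4, the further condition $h(f^\circ)\ne0$ holds on a dense subset; for $g=0$ it is automatic. We may assume both.

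Let $a=A^\circ(0)$. For small $\varepsilon>0$ and $\theta\in[\frac13,1]$, put

$$F=xF^\circ+\varepsilon,\qquad A=xA^\circ+\varepsilon^2\theta/a.$$

As $\varepsilon\to0$ we have $f\to x^2f^\circ$. In the variable $z=a^2x/\varepsilon^2$ we have $a^2\varepsilon^{-4}f\to z-(z+\theta)^2$. So, uniformly in $\theta$,

$$f=\big((x-m)^2+\rho^2\big)\tilde f,\qquad \tilde f\to f^\circ,\qquad \frac{a^2m}{\varepsilon^2}\to\tfrac12-\theta,\qquad \frac{a^2\rho}{\varepsilon^2}\to\sqrt{\theta-\tfrac14}.$$

In particular $f\in\mathcal F_{g+1}$.

Let $Q=Q_f$, and let $\|Q\|$ be the largest modulus of its coefficients. Near $x=0$ write $\tilde f=-r(x)^2$, with $r(0)\to|a|$. Evaluate (2-3) along the segments from $m+i\rho$ to $m$ and from $m$ to $0$. On this path $Q/r=Q(0)/r(0)+O(\varepsilon^2\|Q\|)$. The leading term is real on the first segment, and we obtain

$$h(f)=\frac{Q(0)}{r(0)}\,\operatorname{arsinh}\frac m\rho+O(\varepsilon^2\|Q\|). \tag{3-6}$$

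We claim that $|Q(0)|/(\varepsilon^2\|Q\|)\to\infty$, uniformly in $\theta$. Otherwise there is a sequence along which $Q(0)=O(\varepsilon^2\|Q\|)$ and $Q/\|Q\|\to x\hat Q$, with $\hat Q$ real and nonzero.

Away from $x=0$, the differential $\Omega_Q/\|Q\|$ then tends to $\hat Q\,dx/(2\sqrt{f^\circ})$. This limit has real closed periods, so $\hat Q$ is a nonzero real multiple of $Q_{f^\circ}$.

Now integrate $\Omega_Q/\|Q\|$ from a root of $\tilde f$ to $m+i\rho$. Go first to a fixed small negative $x$, staying away from $0$, then along the real axis to $m$, and then vertically. The integral is half a closed period, so it is real. On the real segment the integrand is bounded, because

$$|Q(x)|/\|Q\|\le C(\varepsilon^2+|x|)\le C'\sqrt{(x-m)^2+\rho^2}.$$

The vertical segment contributes $O(\varepsilon^2)$. By dominated convergence, the integral of $\hat Q\,dx/(2\sqrt{f^\circ})$ from a root of $f^\circ$ to $0$ is real. This gives $h(f^\circ)=0$, a contradiction, and the claim is proved.

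For small fixed $\varepsilon$, the number $Q(0)$ therefore has one sign for all $\theta$. The ratio $m/\rho$ tends to $1/\sqrt3$ at $\theta=\frac13$ and to $-1/\sqrt3$ at $\theta=1$. By (3-6), $h$ changes sign, so it vanishes for some $\theta$. ∎

*Proof of Theorem 3-2.* (1) Since $Z$ is closed, Proposition 3-5 gives $\Gamma(f)\ne0$. Propositions 2-6 and 3-5 show that (a) and (b) are both equivalent to $\Gamma(f)$ being a lattice. Such a lattice is invariant under conjugation, so it contains a nonzero real number. Hence every loop soliton with this $f$ is closed.

If (b) holds, then $Z$ and $Z^*$ are elliptic for the same lattice. They are therefore algebraically dependent, which is (c).

Suppose (c) holds. Then $R(Z,Z^*)=0$ for an irreducible polynomial $R$. Differentiating and using $Z'Z^{*\prime}=1$ gives $Z'^2\in\mathbb C(Z,Z^*)$. So $Z$ and $Z'$ are algebraically dependent.

By the classical theorem of Briot–Bouquet and Weierstrass (see [ELN]), a meromorphic function on $\mathbb C$ which is algebraically dependent on its derivative is rational, rational in some $e^{\lambda s}$, or elliptic. The first case is impossible, since $Z$ is periodic. In the second case,

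$$v=\tfrac12(Z''/Z')'+\tfrac14(Z''/Z')^2$$

has a finite limit $v_\infty$ as $e^{\lambda s}\to0$, and its derivatives tend to $0$. Then $F$ has a limit $F_\infty$, and (3-3) gives $f=(x+v_\infty)F_\infty^2$. This is impossible for $g\ge1$, because $f$ has simple roots. So (b) holds.

(2) The set $\{h=0\}$ is nonempty by Proposition 3-6, and smooth by Proposition 2-8. Density follows from Propositions 2-8, 3-4 (2) and 3-5. Similar curves have the same $f$ up to scaling, while the hypersurface has dimension $2g\geq2$. So there are infinitely many similarity classes.

(3) By part (2) and Proposition 3-4 (3), every element of $\mathcal K_{g+1}$ with $f\in\mathcal F_{g+1}$ and $h(f)=0$ is a limit of elements giving algebraic loop solitons. By Proposition 3-6, the same holds for $x\xi^\circ$, for every $\xi^\circ\in\mathcal K_g$. Continuous dependence for (3-1) gives $C^\infty$ convergence of the curves on $[0,\ell]$. The Appendix shows that the curves coming from $\bigcup_g\mathcal K_g$ are dense among smooth arcs. ∎

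In genus one, examples come from classical pseudo-elliptic integrals.

**Corollary 3-7.** *Let $f\in\mathcal F_1$. Suppose that $S^2f+T^2=x^n$ for nonzero polynomials $S,T$ with $n\ge2\deg T+3$. Then the loop solitons with spectral polynomial $f$ are closed and algebraic.*

*Proof.* The function $R=(Sy+iT)/(Sy-iT)$ has zeros and poles only at $o_\pm$, and $R=1+O(x^{-3/2})$ at $\infty$. Hence $d\log R$ is a nonzero multiple of $dx/(xy)$.

The Lie algebra of $J^\sharp$ is dual to the span of $dx/y$ and $dx/(xy)$. The kernel of $\exp$ is $H_1(X\setminus\{o_\pm\},\mathbb Z)$, which has rank three [Se]. The line $\mathbb CU$ is the annihilator of $dx/(xy)$, whose periods form a group of rank one. So $\Gamma(f)$ has rank two. ∎

For $f=x^3-1$ take $S=T=1$; this gives Kiepert's trefoil. The identity

$$(x-2)^2(x^3+4x^2+12x-18)+2(5x-6)^2=x^5$$

gives another example. By (3-2) with $a=3\sqrt2$, its curvature is $k=2\sqrt2\,(6|Z|^2-1)$.

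## §4. Discussion

Theorem 3-2 (1) shows that closed solutions cannot be sought freely among curves with algebraic branch points. Either some ratio of branch points is transcendental, or the hyperelliptic formula reduces to an elliptic one. In the second case the arclength is an elliptic integral of the first kind on $\mathbb C/\Gamma(f)$. Part (3) then shows that algebraic curves of the kind sought by Serret and Kiepert approximate every smooth arc.

Two questions remain open here.

First, I do not know whether an algebraic loop soliton with $f(0)=0$ exists. It would need two independent polynomials $P,Q$ as in Definition 2-2, both vanishing at $0$. This is impossible for $g=1$, which recovers the transcendence of the modulus of Euler's figure-eight.

Second, the existence proof is not effective. For $g\ge2$ it bounds neither the degree of the curve nor the height of $f$. Likewise, part (3) does not control the total length of the approximating closed curves.

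## Appendix

We show that every smooth real function $k$ on $[0,\ell]$ is a $C^\infty$ limit of curvatures coming from $\bigcup_g\mathcal K_g$. The argument is the familiar approximation by reflectionless potentials; compare [Mr].

With $x=\lambda^2$, the matrix $B$ is conjugate, independently of $s$, to the Zakharov–Shabat matrix

$$\begin{pmatrix}\lambda&q\\-q&-\lambda\end{pmatrix},\qquad q=k/2.$$

Consider real smooth functions $\omega$ on $[0,\infty)$ for which all the seminorms $\sup_u e^u|\omega^{(n)}(u)|$ are finite. For $s\geq0$, let $T_s$ be the self-adjoint operator on $L^2(0,\infty)$ with kernel $\omega(2s+u_1+u_2)$. The Marchenko equation gives the potential

$$q_\omega(s)=2\big[(1+T_s^2)^{-1}\omega(2s+\cdot)\big](0).$$

Since $\|(1+T_s^2)^{-1}\|\le1$, the map $\omega\mapsto q_\omega$ is continuous into $C^\infty[0,\ell]$. We use two standard facts of inverse scattering [AKNS].

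- A real $q\in C_c^\infty(\mathbb R)$ equals $q_\omega$ on $s\ge0$, for a smooth $\omega$ that vanishes for large $u$.
- If $\omega=\sum_{j\geq1}c_je^{-ju}$ is a finite real sum, then $q_\omega$ is a multi-soliton potential. It has a fundamental matrix $\Psi=\hat\Psi\,\mathrm{diag}(e^{\lambda s},e^{-\lambda s})$, with $\hat\Psi$ rational in $\lambda$ and with poles independent of $s$.

Extend $k/2$ to a compactly supported $q$, and write its kernel as $\omega(u)=e^{-u}\varphi(e^{-u})$ with $\varphi\in C^\infty[0,1]$. Approximating $\varphi$ by polynomials in $C^\infty[0,1]$ gives multi-soliton potentials converging to $q$.

For each of these, $\Psi\,\mathrm{diag}(1,-1)\Psi^{-1}$ gives a solution of (3-1) which is rational in $\lambda$. Clear denominators and take the even or odd part in $\lambda$, dividing by $\lambda$ in the odd case. This gives a nonzero solution $(F,G,A)$ which is polynomial in $x$.

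Since $(\bar G,\bar F,\bar A)$ is also a solution, some nonzero combination of the two has $G=\bar F$ and $A$ real. The leading coefficient of $F$ is then a nonzero real constant. Dividing by it gives a solution in some $\mathcal K_g$. ∎
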